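\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mat}[1]{\begin{bmatrix} #1 \end{bmatrix}}
\newcommand{\smat}[1]{\left[\begin{smallmatrix} #1 \end{smallmatrix}\right]}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cind}{c-Ind}
\DeclareMathOperator{\Hom}{Hom}
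\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\nil}{Nil}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Branching rules from the tree]{Branching rules from the tree: a short proof of the nilpotent expansion for $\SL(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a local nonarchimedean field of odd residual characteristic. Nevins proved that an irreducible representation of $\SL(2,F)$ of depth $r$, restricted to the Moy--Prasad subgroup of depth $r+$ at a vertex, is an integral combination of five representations attached to the nilpotent orbits. We give a short, self-contained proof that treats all representations at once. It splits the representation into one summand for each edge of the Bruhat--Tits tree, and needs no classification and no previously computed branching rules.
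\end{abstract}
\maketitle

\section{Introduction}

Near the identity, the character of an irreducible representation of a reductive $p$-adic group is determined by finitely many numbers, one for each nilpotent orbit. This is the local character expansion of Howe and Harish-Chandra \cite{Howe,HC}. One may ask for a corresponding statement about the representation itself, restricted to a compact open subgroup.

Let $G=\SL(2,F)$, where $F$ is a local nonarchimedean field of odd residual characteristic. For each vertex $x$ of the building and each nilpotent orbit $\cO$, Nevins \cite{Nevins2024} assembled a representation $\tau_x(\cO)$ of $G_x$ from representations constructed by Shalika; see Definition~\ref{D:tau}. Our purpose is to give a new proof of her main result, \cite[Theorem 1.1]{Nevins2024}.

\begin{theorem}[Nevins]\label{T:main}
Suppose $\pi$ is an irreducible admissible complex representation of $G$, of any depth $r\geq 0$. For every vertex $x$ there are integers $c_{x,\cO}(\pi)$, indexed by the nilpotent orbits $\cO\subset\g^*$, for which the identity
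\begin{equation}\label{E:main}
\Res_{G_{x,r+}}\pi=\sum_{\cO}c_{x,\cO}(\pi)\,\Res_{G_{x,r+}}\tau_x(\cO)
\end{equation}
holds in the Grothendieck group. The coefficients of the nonzero orbits are nonnegative.
\end{theorem}

The proof in \cite{Nevins2024} goes through the classification of the irreducible representations of $G$. It starts from the branching rules computed in \cite{Nevins2005,Nevins2013}, which rest on Shalika's description of the representations of $G_x$ \cite{Shalika}, and matches their components with nilpotent orbits. Positive depth and depth zero require different arguments, and twelve depth-zero representations are handled individually.

Henniart and Vign\'eras \cite{HV2025}, following their work on inner forms of $\GL(n)$ \cite{HV2023}, obtain an expansion for $\SL(2,F)$ in every residual characteristic. They deduce it from the local character expansion, and it holds on a sufficiently small subgroup. They also transfer the sharper result of Nevins to other coefficient fields. Explicit branching rules have since given analogues for depth-zero supercuspidal representations in residual characteristic two \cite{KN} and for unramified $\mathrm{U}(1,1)$ \cite{Tiwari}. For general groups and very large $p$, Tsai \cite{Tsai} proves an expansion for the multiplicities of degenerate Moy--Prasad types by moving along geodesics in the building. We know of no earlier proof of Theorem~\ref{T:main} that avoids the classification.

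Our argument is as follows. Write $G_{x,r+}=G_{x,n}$ with $n$ an integer. The space $V$ of $\pi$ is the direct sum of $V^{G_{x,n}}$ and of finite-dimensional spaces $W_e$, one for each edge $e$ of the tree (Proposition~\ref{P:tree}). The stabilizer of $e$ in $G_{x,n}$ acts on $W_e$ through a root subgroup, and hence by characters, which are indexed by elements $u\in F^\times$. Conjugation by the split torus shows that the multiplicity attached to $u$ depends only on the square class of $u$ (Lemma~\ref{L:W}). These four multiplicities are the coefficients of the four nonzero orbits. Two applications of Mackey's formula show that Shalika's representations are built from the same characters (Lemmas~\ref{L:models} and~\ref{L:rho}), and the theorem follows. The only outside inputs are the geometry of the tree and the elementary representation theory of finite groups.

The ingredients have precedents. Proposition~\ref{P:tree} is a rank-one variant of the exactness of the resolution of Schneider and Stuhler \cite{SS}, and its proof uses averaging operators in the manner of Meyer and Solleveld \cite{MS}. We attach to an edge the intersection of the groups at its endpoints, where they use the product; this is what allows us to reach $G_{x,r+}$ when $r$ is a half-integer. The eigenspaces in Lemma~\ref{L:W} are of the kind that Rodier \cite{Rodier1975} and M{\oe}glin and Waldspurger \cite{MW} use to approximate Whittaker functionals. Lemma~\ref{L:models} is the familiar change of polarization in a Heisenberg group. For $\GL(2)$, the uniformity of the branching rules in large depth goes back to Casselman \cite{Casselman}.

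After fixing notation in Section~\ref{S:notation}, we study the representations $\tau_x(\cO)$ in Section~\ref{S:tau} and prove Theorem~\ref{T:main} in Section~\ref{S:tree}. Section~\ref{S:applications} is not needed for that proof. In it we recover three complements from \cite{Nevins2024}: the agreement of the coefficients of the nonzero orbits with those of the local character expansion, their description by the nilpotent support in positive depth, and the decomposition under all of $G_x$ in depth zero.

\section{Notation and background}\label{S:notation}

The field $F$ has ring of integers $\RR$, maximal ideal $\PP=\varpi\RR$, and residue field of odd order $q$; its characteristic is arbitrary. We take $\val(\varpi)=1$. Every element of $1+\PP$ is a square. Let $\psi$ be a character of $F$ with $\psi(\PP)=1\neq\psi(\RR)$.

Representations are smooth and complex. An admissible representation of a compact open subgroup is a direct sum of irreducible ones with finite multiplicities, and an identity such as \eqref{E:main} is an identity between these multiplicities.

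The entries of $g\in G$ are always called $\smat{a&b\\c&\delta}$. A matrix of sets denotes the elements of $G$ with entries in those sets. Put $Z=\{\pm I\}$ and
$$
\lambda(c)=\mat{1&0\\c&1},\qquad U=\lambda(F),\qquad U_j=\lambda(\PP^j),\qquad \psi_u(\lambda(c))=\psi(uc).
$$
When $a\neq0$ we have
\begin{equation}\label{E:factor}
g=\lambda(c/a)\mat{a&b\\0&a^{-1}}.
\end{equation}

\subsection{The tree and its filtration subgroups}

The building of $G$ is a tree, on which $\GL(2,F)$ acts compatibly with the Moy--Prasad filtrations. Its standard apartment is a line $\{x_t\mid t\in\mathbb{R}\}$, with vertices $x_m$ and edges $e_m=[x_{m-1},x_m]$ for $m\in\Z$. For $s>0$,
\begin{equation}\label{E:MP}
G_{x_m}=\mat{\RR&\PP^{-m}\\ \PP^m&\RR},\qquad
G_{x_t,s}=\mat{1+\PP^{\lceil s\rceil}&\PP^{\lceil s-t\rceil}\\ \PP^{\lceil s+t\rceil}&1+\PP^{\lceil s\rceil}}.
\end{equation}
The lattices $\g_{x_t,s}$ in $\g=\mathfrak{sl}(2,F)$ are given for all real $s$ by the second formula, with $\PP^{\lceil s\rceil}$ on the diagonal. A subscript $r+$ denotes the union over $s>r$. The depth of an irreducible representation $(\pi,V)$ is the least $r\geq0$ such that $V^{G_{z,r+}}\neq0$ for some point $z$.

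Write $K=G_{x_0}=\SL(2,\RR)$. For integers $n,m\geq1$, let $K_n=G_{x_0,n}$, a normal subgroup of $K$, and let $B_m=\{g\in K\mid c\in\PP^m\}$, which has index $(q+1)q^{m-1}$. We use the following standard facts about the tree; see \cite[Chapter II, \S1]{Serre}.
\begin{enumerate}
\item[(T1)] $\GL(2,F)$ is transitive on the oriented geodesic edge paths of each length.
\item[(T2)] For $m\geq1$, $K$ is transitive on the edges whose farther endpoint is at distance $m$ from $x_0$. The stabilizer of $e_m$ is $B_m$.
\item[(T3)] $U$ fixes the end $x_{-\infty}$ of the standard apartment. The edges $e_m$, $m\in\Z$, represent the distinct $U$-orbits of edges, and the stabilizer of $e_m$ is $U_m$.
\end{enumerate}

\subsection{Nilpotent orbits}

The trace form identifies $\g^*$ with $\g$. Every nonzero nilpotent element is conjugate to some $X_u=\smat{0&u\\0&0}$ with $u\in F^\times$, and
\begin{equation}\label{E:orbit}
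gX_ug^{-1}=u\mat{-ac&a^2\\-c^2&ac}.
\end{equation}
So the nonzero nilpotent orbits $\cO_u=G\cdot X_u$ correspond to the four square classes of $u$. By the Iwasawa decomposition, each $K$-orbit in such an orbit contains an element $X_u$, with $u$ unique up to the square of a unit.

\section{Representations of \texorpdfstring{$G_x$}{Gx} attached to nilpotent orbits}\label{S:tau}

\subsection{Shalika's representations}

Let $d\geq1$, let $\val(u)=-d$, and let $\zeta$ be a character of $Z$. For $1\leq j\leq\lceil d/2\rceil$, that is, for $1\leq j\leq d+1-j$, set
$$
A_{d,j}=Z\mat{1+\PP^j&\RR\\ \PP^{d+1-j}&1+\PP^j}.
$$
This is the preimage of $\{\pm1\}$ under the surjective homomorphism $B_{d+1-j}\to(\RR/\PP^j)^\times$ given by $g\mapsto a$. Hence it is normal in $B_{d+1-j}$, its cosets there have diagonal representatives, and
\begin{equation}\label{E:index}
[K:A_{d,j}]=(q+1)q^{d-j}\cdot\tfrac12(q-1)q^{j-1}=\tfrac12(q^2-1)q^{d-1}
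\end{equation}
is independent of $j$. On the subgroup where $a\in1+\PP^j$, the entry $c$ is additive modulo $\PP^{d+1}$. We therefore get a character of $A_{d,j}$ by setting
$$
\eta_{u,j}(\epsilon g)=\zeta(\epsilon)\psi(uc)\qquad(\epsilon\in Z,\ a\in1+\PP^j).
$$
For $t\in\RR^\times$, conjugation by $\diag(t,t^{-1})$ carries $\eta_{u,j}$ to $\eta_{t^2u,j}$.

\begin{definition}\label{D:tau}
Let $\cO$ be a nonzero nilpotent orbit. If $\cO=\cO_u$ for some $u$ of valuation $-d$, put
$$
\Sh_d(\cO,\zeta)=\Ind_{A_{d,\ell}}^K\eta_{u,\ell},\qquad\text{where }\ell=\lceil d/2\rceil.
$$
Up to isomorphism this is independent of the choice of $u$. If there is no such $u$, put $\Sh_d(\cO,\zeta)=0$. Define
$$
\tau_{x_0}(\cO,\zeta)=\bigoplus_{d\geq1}\Sh_d(\cO,\zeta),
$$
and let $\tau_{x_0}(\{0\})$ be the trivial representation. At the other vertices, define $\tau_{\nu x_0}({}^\nu\cO,\zeta)={}^\nu\tau_{x_0}(\cO,\zeta)$ for $\nu\in\GL(2,F)$.
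\end{definition}

The last formula is unambiguous. Indeed, the stabilizer of $x_0$ in $\GL(2,F)$ is generated by $K$, the scalars, and the matrices $\diag(t,1)$ with $t\in\RR^\times$, and these matrices carry $(X_u,\eta_{u,\ell})$ to $(X_{tu},\eta_{tu,\ell})$.

These are the representations of \cite[\S5]{Nevins2024}. In the notation used there, $A_{d,\ell}$ is $C_K(X_u)J_d$, the character $\eta_{u,\ell}$ is $\eta(X_u,\zeta)$, and $\Sh_d(\cO_u,\zeta)$ is $\Sh_{x_0}(X_u,\zeta)$. We shall not need Shalika's theorem that they are irreducible.

The normal subgroup $K_d$ of $K$ lies in $A_{d,\ell}$, and $\eta_{u,\ell}$ is nontrivial on $K_d$ and trivial on $K_{d+1}$. Thus $\Sh_d(\cO,\zeta)$ has \emph{depth $d$}: it is trivial on $K_{d+1}$ and has no nonzero $K_d$-fixed vector. By Mackey's formula its restriction to $K_1$ does not depend on $\zeta$, so we omit $\zeta$ when restricting to subgroups of $K_1$.

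\subsection{Changing the inducing subgroup}

\begin{lemma}\label{L:models}
If $\val(u)=-d$ and $1\leq j\leq\ell=\lceil d/2\rceil$, then $\Sh_d(\cO_u,\zeta)\cong\Ind_{A_{d,j}}^K\eta_{u,j}$.
\end{lemma}

\begin{proof}
The group $C=B_{d+1-\ell}$ contains $A_{d,j}$, and contains $A_{d,\ell}$ as a normal subgroup. The characters $\eta_{u,\ell}$ and $\eta_{t^2u,\ell}$ agree on $U_{d+1-\ell}$ only if $t^2\in1+\PP^\ell$. As $q$ is odd, this means $\diag(t,t^{-1})\in A_{d,\ell}$. So the stabilizer of $\eta_{u,\ell}$ in $C$ is $A_{d,\ell}$, and $\Ind_{A_{d,\ell}}^C\eta_{u,\ell}$ is irreducible.

Since $\eta_{u,\ell}$ and $\eta_{u,j}$ agree on $A_{d,\ell}\cap A_{d,j}$, Mackey's formula gives a nonzero map from this representation to $\Ind_{A_{d,j}}^C\eta_{u,j}$. The two have the same dimension by \eqref{E:index}, so the map is an isomorphism. Now induce to $K$.
\end{proof}

Fix integers $n,m\geq1$ and put
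$$
d=n+m-1,\qquad j=\min(n,m),\qquad H_m=K_n\cap B_m.
$$
Then $d+1-j=\max(n,m)$, so $H_m\subset A_{d,j}\subset B_m$, and $H_m$ is normal in $B_m$. For $\val(u)=-d$, the restriction of $\eta_{u,j}$ to $H_m$ is
$$
\chi_u(g)=\psi(uc)=\psi\bigl(\tr(X_u(g-I))\bigr).
$$
Both $\chi_u$ and $\cO_u$ depend only on the class of $u$ in the finite set
$$
\Omega_d=\varpi^{-d}\RR^\times/(1+\PP^n).
$$

\begin{lemma}\label{L:rho}
For each nonzero nilpotent orbit $\cO$ there is a representation $\rho_m(\cO)$ of $B_m$ such that
$$
\Ind_{B_m}^K\rho_m(\cO)\cong\Sh_d(\cO,\zeta)
\qquad\text{and}\qquad
\Res_{H_m}\rho_m(\cO)\cong\bigoplus_{u\in\Omega_d,\ X_u\in\cO}\chi_u.
$$
\end{lemma}

\begin{proof}
If the sum is empty, take $\rho_m(\cO)=0$. Otherwise it has $\frac12(q-1)q^{n-1}$ terms. Choose $u$ representing one of them and take $\rho_m(\cO)=\Ind_{A_{d,j}}^{B_m}\eta_{u,j}$. The first isomorphism is Lemma~\ref{L:models}, and $\dim\rho_m(\cO)=\frac12(q-1)q^{n-1}$ by \eqref{E:index}.

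The restriction of $\rho_m(\cO)$ to $H_m$ is a sum of conjugates ${}^g\chi_u$ with $g\in B_m$. By \eqref{E:orbit}, the entries of $gX_ug^{-1}-X_{a^2u}$ lie in $\PP^{m-d}=\PP^{1-n}$. Since $H_m\subset K_n$, it follows that ${}^g\chi_u=\chi_{a^2u}$. So both sides of the second isomorphism are sums of characters from one orbit of the diagonal subgroup of $K$. Both are invariant under that subgroup, and they have the same dimension. They are therefore isomorphic.
\end{proof}

\section{Branching rules obtained from the tree}\label{S:tree}

Let $(\pi,V)$ be an irreducible admissible representation of depth $r$. Put $n=\lfloor r\rfloor+1$, so that $G_{y,r+}=G_{y,n}$ at every vertex $y$.

\subsection{One summand for each edge}

For a vertex $y$ and an edge $e=[y,y']$, set
$$
N_y=G_{y,n},\qquad N_e=N_y\cap N_{y'}.
$$
If $f$ is a vertex or an edge, let $V_f$ be the space of $N_f$-fixed vectors, and let $\pr_f\colon V\to V_f$ be the average over $N_f$. From \eqref{E:MP} and \eqref{E:factor} we read off
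\begin{equation}\label{E:Ne}
N_{e_m}=\mat{1+\PP^n&\PP^{n-m+1}\\ \PP^{n+m}&1+\PP^n},\qquad N_{x_{m-1}}=U_{n+m-1}N_{e_m}.
\end{equation}
In particular,
\begin{equation}\label{E:average}
\text{on $V_{e_m}$, the operator $\pr_{x_{m-1}}$ is the average over $U_{n+m-1}$.}
\end{equation}

If $z$ is a point of a closed edge $e$, then \eqref{E:MP} gives $N_e\subset G_{z,n}\subset G_{z,r+}$. So $V_e\neq0$ for some edge $e$, by the definition of depth. The sum of all the $V_e$ is $G$-stable, whence
\begin{equation}\label{E:span}
V=\sum_eV_e.
\end{equation}

\begin{proposition}\label{P:tree}
Fix a vertex $x$. For each edge $e$, let $o(e)$ be the endpoint nearer to $x$, and put $W_e=V_e\cap\ker\pr_{o(e)}$. Then
$$
V=V_x\oplus\bigoplus_eW_e.
$$
\end{proposition}

\begin{proof}
Since $V_{o(e)}\subset V_e$, we have $V_e=V_{o(e)}\oplus W_e$. Either $o(e)=x$, or $V_{o(e)}\subset V_{e'}$ where $e'$ is the next edge on the way to $x$. By induction on the distance to $x$, every $V_e$ lies in the sum of $V_x$ and the spaces $W_{e''}$, with $e''$ on the path from $e$ to $x$. So the stated subspaces span $V$, by \eqref{E:span}.

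Removing the interior of $e$ cuts the tree in two. We claim that $\pr_fW_e=0$ whenever $f$ is a vertex or an edge of the half containing $x$. By (T1) we may choose a basis of $F^2$ in which $e=e_1$, $o(e)=x_0$, and the vertices of $f$ are among the $x_i$ with $i\leq0$. Then $U_n\subset N_f$ by \eqref{E:MP}. Averaging over $U_n$ kills $W_e$ by \eqref{E:average}, and hence so does averaging over $N_f$.

Now suppose that a finite sum $v+\sum_ew_e$ vanishes, with $v\in V_x$ and $w_e\in W_e$. Applying $\pr_x$ gives $v=0$. If some $w_f$ is nonzero, choose such an edge $f$ as close to $x$ as possible. For every other edge $e$ with $w_e\neq0$, the edge $f$ is on the same side of $e$ as $x$. Applying $\pr_f$ therefore gives $w_f=0$, a contradiction.
\end{proof}

\subsection{The summands along an apartment}

For $m\in\Z$ put $W_m=V_{e_m}\cap\ker\pr_{x_{m-1}}$. When $x=x_0$ and $m\geq1$, this is the summand $W_{e_m}$. The abelian group $U_m$ fixes $e_m$, so it acts on $V_{e_m}$. Given $u\in F^\times$, define $m$ by $\val(u)=-(n+m-1)$ and set
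$$
W(u)=\{v\in V_{e_m}\mid U_m\text{ acts on $v$ by }\psi_u\}.
$$

\begin{lemma}\label{L:W}
Let $m\in\Z$ and $d=n+m-1$.
\begin{enumerate}[(a)]
\item We have $W_m=\bigoplus_{u\in\Omega_d}W(u)$.
\item The dimension of $W(u)$ is finite and depends only on the square class of $u\in F^\times$.
\item If $m\geq1$ and $u\in\Omega_d$, then $H_m=K_n\cap B_m$ acts on $W(u)$ by $\chi_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The characters of $U_m$ are the restrictions of the $\psi_u$, for $u\in F/\PP^{1-m}$. Those occurring in $V_{e_m}$ are trivial on $U_{d+1}\subset N_{e_m}$, so they have $u\in\PP^{-d}$. By \eqref{E:average}, $W_m$ is the sum of the eigenspaces whose character is nontrivial on $U_d$, that is, for which $\val(u)=-d$. For such $u$ we have $u+\PP^{1-m}=u(1+\PP^n)$.

(b) Finiteness is admissibility. For $t\in F^\times$, put $m'=m-2\val(t)$. Conjugation by $\diag(t,t^{-1})$ carries $(N_{e_m},U_m,\psi_u)$ to $(N_{e_{m'}},U_{m'},\psi_{t^2u})$. So this element of $G$ maps $W(u)$ onto $W(t^2u)$.

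(c) Factor $g\in H_m$ as in \eqref{E:factor}. As $m\geq1$, the upper triangular factor lies in $N_{e_m}$ by \eqref{E:Ne}. So $g$ acts on $W(u)$ by $\psi(uc/a)$. This equals $\psi(uc)$, because $uc\in\PP^{1-n}$ and $a\in1+\PP^n$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Choose a basis of $F^2$ in which $x=x_0$, so that $G_{x,r+}=K_n$. By Lemma~\ref{L:W}(b) we may define nonnegative integers
$$
c_{x,\cO_u}(\pi)=\dim W(u)\qquad(u\in F^\times).
$$
In Proposition~\ref{P:tree} we have $\pi(k)W_e=W_{ke}$ for $k\in K$. Hence (T2) gives
\begin{equation}\label{E:K}
\Res_K\pi\cong V^{K_n}\oplus\bigoplus_{m\geq1}\Ind_{B_m}^KW_m.
\end{equation}
By Lemmas~\ref{L:W} and~\ref{L:rho}, the representations $W_m$ and $\bigoplus_{\cO\neq\{0\}}c_{x,\cO}(\pi)\rho_m(\cO)$ of $B_m$ have isomorphic restrictions to $H_m$. For any representation $\sigma$ of $B_m$, Mackey's formula
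$$
\Res_{K_n}\Ind_{B_m}^K\sigma\cong\bigoplus_{k\in K/K_nB_m}{}^k\bigl(\Ind_{H_m}^{K_n}\Res_{H_m}\sigma\bigr)
$$
shows that the left side depends only on $\Res_{H_m}\sigma$. Therefore \eqref{E:K} and Lemma~\ref{L:rho} yield
\begin{equation}\label{E:iso}
\Res_{K_n}\pi\cong V^{K_n}\oplus\bigoplus_{\cO\neq\{0\}}c_{x,\cO}(\pi)\bigoplus_{d\geq n}\Res_{K_n}\Sh_d(\cO).
\end{equation}
The summands of $\tau_x(\cO)$ with $d<n$ make up the finite-dimensional space $\tau_x(\cO)^{K_n}$. So \eqref{E:main} holds with
$$
c_{x,\{0\}}(\pi)=\dim V^{K_n}-\sum_{\cO\neq\{0\}}c_{x,\cO}(\pi)\dim\tau_x(\cO)^{K_n}.\qedhere
$$
\end{proof}

\begin{remark}
Irreducibility and depth were used only to obtain \eqref{E:span}. Thus \eqref{E:iso} holds for every admissible representation and every $n\geq1$ for which \eqref{E:span} holds.
\end{remark}

\section{Applications}\label{S:applications}

We keep the notation of Section~\ref{S:tree}, with $x=x_0$.

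\subsection{Comparison with the local character expansion}

For $f\in C_c^\infty(\g)$ put $\hat f(X)=\int f(Y)\psi(\tr(XY))\,dY$, and let $\mu_\cO$ be an invariant measure on $\cO$. In characteristic zero, the local character expansion \cite{HC} asserts that there are constants $c_\cO(\pi)$ such that
\begin{equation}\label{E:LCE}
\tr\pi(f\circ\exp^{-1})=\sum_\cO c_\cO(\pi)\mu_\cO(\hat f)
\end{equation}
for all $f$ supported sufficiently near $0$. In positive characteristic we allow any substitute for $\exp$ which, for large $d$, maps $\g_{x,d}$ bijectively onto $K_d$, preserves measure, and satisfies $\exp(Y)\equiv I+Y$ modulo $\PP^{d+1}$ there.

Formula \eqref{E:orbit} identifies $\cO_u$ with the set of nonzero $(a,c)\in F^2$ up to sign, and $\mu_{\cO_u}$ with a Haar measure on $F^2$. If $d=-\val(t^2u)$, the coset $X_{t^2u}+\g_{x,1-d}$ cuts out the set where $a\in\pm t(1+\PP)$ and $c\in t\PP$. Its measure is proportional to $|t|^2$, hence to $q^d$. We may thus normalize the measures, independently of $\pi$, by requiring
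$$
\mu_{\cO_u}(X_u+\g_{x,1-d})=q^{d-1}\qquad\text{whenever }\val(u)=-d.
$$

\begin{proposition}
Whenever \eqref{E:LCE} holds, $c_{x,\cO}(\pi)=c_\cO(\pi)$ for each nonzero nilpotent orbit $\cO$.
\end{proposition}

\begin{proof}
We use a standard test function; compare \cite{MW,Tsai}. Write $\cO=\cO_u$ with $d=-\val(u)\geq n$ large. Let $f(Y)=\vol(\g_{x,d})^{-1}\psi(-\tr(X_uY))$ on $\g_{x,d}$, and $f=0$ elsewhere. Then $\hat f$ is the characteristic function of $X_u+\g_{x,1-d}$. By \eqref{E:orbit} this coset meets no nilpotent orbit other than $\cO$, so the right side of \eqref{E:LCE} is $q^{d-1}c_\cO(\pi)$.

The left side is the multiplicity in $\pi$ of the character $g\mapsto\psi(uc)$ of $K_d$. Only the summands of depth $d$ in \eqref{E:iso} contribute to it. If $\val(u')=-d$, then $\Res_{K_d}\Sh_d(\cO_{u'})$ consists of the $K$-conjugates of $g\mapsto\psi(u'c)$, all with the same multiplicity. By \eqref{E:orbit} there are $\frac12(q^2-1)$ of them, and they include our character exactly when $\cO_{u'}=\cO$. By \eqref{E:index} each has multiplicity $q^{d-1}$. So the left side is $q^{d-1}c_{x,\cO}(\pi)$.
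\end{proof}

\subsection{Whittaker functionals and the nilpotent support}

Moving the base vertex in Proposition~\ref{P:tree} out to an end of the tree gives a description of the coefficients that is valid for every $F$. Recall that $\Hom_U(-,\psi_u)$ is exact on smooth representations, since $U$ is an increasing union of compact open subgroups.

\begin{proposition}\label{P:Whittaker}
For every $u\in F^\times$ we have $c_{x,\cO_u}(\pi)=\dim\Hom_U(\pi,\psi_u)$.
\end{proposition}

\begin{proof}
In this proof, let $o(e)$ be the endpoint of $e$ in the direction of $x_{-\infty}$, define $W_e$ accordingly, and put $W=\sum_eW_e$. Any finite set of edges is oriented in the same way towards $x_{-\infty}$ as towards $x_i$ for $i\ll0$. So the sum is direct by Proposition~\ref{P:tree}, and (T3) gives $W\cong\bigoplus_{m\in\Z}\cind_{U_m}^UW_m$.

By the first paragraph of the proof of Proposition~\ref{P:tree}, each $v\in V$ lies in $V_{x_i}+W$ for all $i\ll0$. The groups $U_{n+i}\subset N_{x_i}$ exhaust $U$, so $U$ acts trivially on $V/W$. Hence
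$$
\Hom_U(V,\psi_u)\cong\Hom_U(W,\psi_u)\cong\prod_{m\in\Z}\Hom_{U_m}(W_m,\psi_u).
$$
By Lemma~\ref{L:W}(a), the factor with $\val(u)=-(n+m-1)$ is dual to $W(u)$, and the others vanish.
\end{proof}

Uniqueness of Whittaker models \cite{Rodier1973} says that $\dim\Hom_U(\pi,\psi_u)\leq1$ for irreducible admissible $\pi$. So each of these four coefficients is $0$ or $1$.

Suppose now that $r>0$. In \cite[\S6]{Nevins2024}, $\pi$ is constructed from a datum that includes a regular semisimple element $\Gamma\in\g$. We need only the following features of the two constructions.
\begin{enumerate}[(i)]
\item If $\Gamma$ is split, then $\pi$ is induced from a character of the upper triangular Borel subgroup $B$.
\item Otherwise, $-\det\Gamma$ is a nonsquare of valuation $-2r$, we have $\Gamma\in\g_{z,-r}$ for some point $z$, and $G_{z,r}$ acts on some nonzero $v\in V$ by $g\mapsto\psi(\tr(\Gamma(g-I)))$.
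\end{enumerate}
For $\SL(2)$, the \emph{nilpotent support} $\nil(\Gamma)$ is the set of nilpotent orbits that meet $\Gamma+\g_{y,s+}$ for some $y$ and $s$ with $\Gamma\in\g_{y,s}\setminus\g_{y,s+}$.

\begin{proposition}
Let $r>0$ and $\cO\neq\{0\}$. Then $c_{x,\cO}(\pi)$ is $1$ if $\cO\in\nil(\Gamma)$, and is $0$ otherwise.
\end{proposition}

\begin{proof}
First we check that $\nil(\Gamma)$ consists of the orbits $\cO_\beta$, where $\beta\neq0$ is the upper right entry of a $G$-conjugate $\Gamma'$ of $\Gamma$. Given such a conjugate, take $t\ll0$ and $s=\val(\beta)+t$. Then $X_\beta\in\g_{x_t,s}\setminus\g_{x_t,s+}$ and $\Gamma'\in X_\beta+\g_{x_t,s+}$. Conversely, suppose a coset as in the definition contains a nilpotent element. After conjugation this element is some $X_u$, and after a further conjugation by its centralizer, $y$ is in the standard apartment. Then $\beta\in u(1+\PP)$.

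It remains to show that $c_{x,\cO}(\pi)\neq0$ for exactly these orbits. In case (i) every $\beta$ occurs. The functions supported on $BU$ form a $U$-submodule of $\pi$ isomorphic to $C_c^\infty(U)$, so all four coefficients are nonzero by Proposition~\ref{P:Whittaker}.

In case (ii), let $(\Gamma',z',v')$ be any $G$-translate of $(\Gamma,z,v)$, and write $\Gamma'=\smat{\alpha&\beta\\ \gamma&-\alpha}$. We claim that $U_{-\val(\beta)}$ acts on $v'$ by $\psi_\beta$. Translation by $U$ affects neither $\beta$ nor the claim, so by (T3) we may assume $z'=x_t$. Then $\val(\beta)\geq-r-t$ and $\val(\gamma)\geq-r+t$. If the first inequality were strict, we would have $\val(\beta\gamma)>-2r$, and $-\det\Gamma=\alpha^2+\beta\gamma$ would be a square. So $\val(\beta)=-r-t$ and $U\cap G_{z',r}=U_{-\val(\beta)}$, which proves the claim.

With $z'=x_t$ as above, define $m$ by $n+m-1=r+t$. Then $m-1<t\leq m$, so $v'\in V_{e_m}$. By the claim, $v'$ is a sum of vectors from the spaces $W(u)$ with $u\in\beta(1+\PP)$. Thus $c_{x,\cO_\beta}(\pi)\neq0$. Conversely, the translates $v'$ span $V$, so a nonzero element of $\Hom_U(\pi,\psi_u)$ is nonzero on one of them. Then $\psi_u=\psi_\beta$ on $U_{-\val(\beta)}$, whence $u\in\beta(1+\PP)$ and $\cO_u=\cO_\beta$.
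\end{proof}

\subsection{Branching to \texorpdfstring{$G_x$}{Gx} and the case of depth zero}

By the proof of Theorem~\ref{T:main}, the summand $\Ind_{B_m}^KW_m$ of \eqref{E:K} is the part of $\Res_K\pi$ of depth $d=n+m-1$. For $d>2r$ we can identify it as a representation of $K$.

\begin{proposition}
Let $\zeta$ be the central character of $\pi$. For each integer $d>2r$, the part of $\Res_{G_x}\pi$ of depth $d$ is $\bigoplus_{\cO\neq\{0\}}c_{x,\cO}(\pi)\Sh_d(\cO,\zeta)$. In particular, if $r=0$ then
$$
\Res_{G_x}\pi\cong\pi^{G_{x,0+}}\oplus\bigoplus_{\cO\neq\{0\}}c_{x,\cO}(\pi)\,\tau_x(\cO,\zeta).
$$
\end{proposition}

\begin{proof}
Since $d>2r\geq2n-2$, we have $d=n+m-1$ with $m\geq n$. We first show that $Q=\smat{1+\PP^n&\RR\\0&1+\PP^n}$ acts trivially on $W_m$. If $m>n$, this holds because $Q\subset N_{e_m}$.

If $m=n$, then $r<n-\frac12$. For any point $z$ and a vertex $y$ nearest to it, \eqref{E:MP} gives $N_y\subset G_{z,n-1/2}\subset G_{z,r+}$. So $V$ is spanned by the spaces $V_y$ with $y$ a vertex. For an edge $e=[o(e),y]$ put $W'_e=(1-\pr_{o(e)})V_y$. The group $N_{o(e)}$ fixes $y$ and so preserves $V_y$, whence $W'_e\subset V_y\cap W_e$. From $V_y\subset V_{o(e)}+W'_e$ we get $V=V_x+\sum_eW'_e$ by induction. Proposition~\ref{P:tree} now forces $W_e=W'_e\subset V_y$. In particular, $W_n$ is fixed by $N_{x_n}$, which contains $Q$.

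It follows from \eqref{E:factor}, as in Lemma~\ref{L:W}(c), that $A_{d,n}$ acts on $W(u)$ by $\eta_{u,n}$ for each $u\in\Omega_d$. The quotient $B_m/A_{d,n}\cong\RR^\times/{\pm(1+\PP^n)}$ acts simply transitively on each square class in $\Omega_d$, by $u\mapsto t^2u$. So the spaces $W(u)$ from one square class add up to $c_{x,\cO_u}(\pi)$ copies of $\Ind_{A_{d,n}}^{B_m}\eta_{u,n}$. Inducing to $K$ and applying Lemma~\ref{L:models} completes the proof.
\end{proof}

\begin{thebibliography}{MW87}

\bibitem[Cas73]{Casselman}
W.~Casselman, \emph{The restriction of a representation of $\GL_2(k)$ to $\GL_2(\mathfrak{o})$}, Math. Ann. \textbf{206} (1973), 311--318.

\bibitem[HC99]{HC}
Harish-Chandra, \emph{Admissible invariant distributions on reductive $p$-adic groups}, with notes by S.~DeBacker and P.~J. Sally, Jr., University Lecture Series, vol.~16, Amer. Math. Soc., 1999.

\bibitem[HV23]{HV2023}
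G.~Henniart and M.-F. Vign\'eras, \emph{Representations of $GL_n(D)$ near the identity}, arXiv:2305.06581.

\bibitem[HV25]{HV2025}
G.~Henniart and M.-F. Vign\'eras, \emph{Representations of $\SL_2(F)$}, Pacific J. Math. \textbf{335} (2025), no.~2, 229--286.

\bibitem[How74]{Howe}
R.~Howe, \emph{The Fourier transform and germs of characters (case of $\mathrm{Gl}_n$ over a $p$-adic field)}, Math. Ann. \textbf{208} (1974), 305--322.

\bibitem[KN25]{KN}
Z.~Karaganis and M.~Nevins, \emph{Branching rules for irreducible depth-zero supercuspidal representations of $\SL(2,F)$, when $F$ has residual characteristic $2$}, arXiv:2509.01843.

\bibitem[MS10]{MS}
R.~Meyer and M.~Solleveld, \emph{Resolutions for representations of reductive $p$-adic groups via their buildings}, J. Reine Angew. Math. \textbf{647} (2010), 115--150.

\bibitem[MW87]{MW}
C.~M{\oe}glin and J.-L. Waldspurger, \emph{Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques}, Math. Z. \textbf{196} (1987), 427--452.

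\bibitem[Nev05]{Nevins2005}
M.~Nevins, \emph{Branching rules for principal series representations of $\SL(2)$ over a $p$-adic field}, Canad. J. Math. \textbf{57} (2005), no.~3, 648--672.

\bibitem[Nev13]{Nevins2013}
M.~Nevins, \emph{Branching rules for supercuspidal representations of $\SL_2(k)$, for $k$ a $p$-adic field}, J. Algebra \textbf{377} (2013), 204--231.

\bibitem[Nev24]{Nevins2024}
M.~Nevins, \emph{The local character expansion as branching rules: nilpotent cones and the case of $\SL(2)$}, Pacific J. Math. \textbf{329} (2024), no.~2; arXiv:2309.17213.

\bibitem[Rod73]{Rodier1973}
F.~Rodier, \emph{Whittaker models for admissible representations of reductive $p$-adic split groups}, Proc. Sympos. Pure Math., vol.~26, Amer. Math. Soc., 1973, 425--430.

\bibitem[Rod75]{Rodier1975}
F.~Rodier, \emph{Mod\`ele de Whittaker et caract\`eres de repr\'esentations}, Lecture Notes in Math., vol.~466, Springer, 1975, 151--171.

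\bibitem[SS97]{SS}
P.~Schneider and U.~Stuhler, \emph{Representation theory and sheaves on the Bruhat--Tits building}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{85} (1997), 97--191.

\bibitem[Ser80]{Serre}
J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[Sha66]{Shalika}
J.~A. Shalika, \emph{Representation of the two by two unimodular group over local fields}, Ph.D. thesis, Johns Hopkins University, 1966.

\bibitem[Tiw25]{Tiwari}
E.~Tiwari, \emph{Branching rules for irreducible supercuspidal representations of unramified $\mathrm{U}(1,1)$}, arXiv:2511.09033.

\bibitem[Tsa25]{Tsai}
C.-C. Tsai, \emph{Local character expansion for mod-$\ell$ representations}, arXiv:2510.20510.

\end{thebibliography}

\end{document}
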